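\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\cal K}}
\newcommand{\diam}{\mathop{\rm diam}\nolimits}
\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill\rule{3mm}{3mm}\bigskip}

\title{A pathwise proof of strong $p$-completeness\\ on non-compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Li's criterion for the strong $p$-completeness of a
stochastic differential equation on a complete Riemannian manifold. Morrey's
inequality is applied to the partial flow, one sample path at a time, before
explosion has been ruled out. Neither Kolmogorov's criterion nor a preliminary
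theorem on curves is then needed. The same inequality gives Li's criterion for
strong $1$-completeness and extends it to every $p$. A first hitting time
argument replaces the ambient isotopy in the passage from strong
$(n-1)$-completeness to the existence of a global flow.
\end{abstract}

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold of dimension $n$, with
distance $\rho$. On a filtered probability space satisfying the usual
conditions, take an $\R^m$ valued Brownian motion $B_t$ and consider the
Stratonovich equation
\begin{equation}\label{eq:basic}
dx_t=\sum_{i=1}^m X^i(x_t)\circ dB^i_t+A(x_t)\,dt,
\end{equation}
where $X^1,\dots,X^m$ and $A$ are $C^2$ vector fields. Write $F_t(x)$ for the
solution from $x$ and $\xi(x)$ for its explosion time. The equation is
{\it complete at one point} if $\xi(\bar x)=\infty$ a.s.\ for some $\bar x$,
and {\it complete} if this holds at every point. It is {\it strongly complete}
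if its solution has a version which is continuous on $[0,\infty)\times M$.

Strong completeness is classical for Lipschitz It\^o equations on $\R^n$, by
Blagove\v s\v censki\u\i\ and Fre\u\i dlin \cite{BF}, and on compact manifolds;
see Elworthy \cite{El82}. It does not follow from completeness. The first
counterexample is due to Elworthy \cite{El78}, and Li and Scheutzow \cite{LS}
gave one with bounded smooth coefficients. A general criterion, in terms of
moments of the derivative flow, was found by Li in her thesis
\cite[Chapter 5]{Li92} and published in \cite{Li94}. For other criteria on
$\R^n$ see Chen and Li \cite{CL}, Scheutzow and Schulze \cite{SS}, Li and Ying
\cite{LY}, and Chemnitz, Engel and Scheutzow \cite{CES}. Our purpose is to
simplify the proof of Li's criterion.

\bigskip

The criterion is a statement about the {\it partial flow}, whose existence is
due to Kunita \cite{Ku}, Elworthy \cite{El82}, and Carverhill and Elworthy
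\cite{CE}. We recall the properties we need; see also
\cite[Theorem 2.1]{Li94}. For $K\subset M$ put $\xi^K=\inf_{x\in K}\xi(x)$,
with $\inf\emptyset=\infty$.

\begin{theorem}[\cite{Ku,El82,CE}]\label{th:partial}
The maximal solution $(F,\xi)$ of (\ref{eq:basic}) has a jointly measurable
version with the following properties.
\begin{enumerate}
\item Almost surely the set $D=\{(s,x): s<\xi(x)\}$ is open in
$[0,\infty)\times M$ and contains $\{0\}\times M$, and $F_0$ is the identity.
\item Almost surely, for every $s$, $F_s$ is a $C^1$ diffeomorphism of
$\{x: s<\xi(x)\}$ onto an open subset of $M$, and both $F_s(x)$ and its
derivative $T_xF_s$ are continuous in $(s,x)\in D$.
\item For each compact $K$, almost surely on $\{\xi^K<\infty\}$, no compact
subset of $M$ contains all the sets $F_s(K)$, $s<\xi^K$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark:}
This is a local result, obtained by patching together the flows of equations
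with compactly supported coefficients. It holds whether or not
(\ref{eq:basic}) is complete. We always use this version. The process $T_xF_s$
is the {\it derivative flow}, and $|T_xF_s|$ is its operator norm. If
$\xi^M=\infty$ a.s.\ then (\ref{eq:basic}) is strongly complete, and the flow
is $C^1$ in $x$.

\begin{definition}[\cite{Li92}]
Equation (\ref{eq:basic}) is strongly $p$-complete if $\xi^K=\infty$ a.s.\
whenever $K$ is the image of a smooth singular $p$-simplex.
\end{definition}

Let $Q=[0,1]^p$, and let $L_p$ be the family of images of Lipschitz maps
$Q\to M$. It contains the images of smooth singular $p$-simplices: compose
with the nearest point projection of $Q$ onto $\{z\in Q:\sum z_i\le1\}$. For
$p\ge1$ it also contains every geodesic segment, parametrized by the first
coordinate.

\bigskip

Li's main theorem, Theorem \ref{th:main} below, deduces strong $p$-completeness
from completeness at one point and a moment of order $p+\delta$ for
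$\sup_{s\le t}|T_xF_s|$. The proof in \cite{Li92,Li94} first shows, by stopping
times, that curves do not explode. It then joins pairs of points by curves to
estimate the two point motion, and applies Kolmogorov's criterion to a random
field with values in path space. The resulting continuous modification is
finally compared with the partial flow.

We observe that no continuous version has to be constructed, since $F_s$ is
already $C^1$ near $K$ for $s<\xi^K$. All that is needed is a bound on the
diameter of $F_s(K)$ up to that time, and Morrey's inequality on the parameter
cube supplies one. Probability enters through a single use of Tonelli's
theorem. Given Theorem \ref{th:partial}, the whole proof is Lemma
\ref{le:morrey} and the two paragraphs following Theorem \ref{th:main}. The
rest of Section 2 gives short proofs of the two companion results of
\cite[\S5.2]{Li92}, on strong $1$-completeness and on strong
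$(n-1)$-completeness. Section 3 gives a condition on the coefficients.

The tools are not new. Lemma \ref{le:morrey} is Morrey's inequality with its
usual proof by averaging over segments; cf.\ \cite[Chapter 7]{GT}. Sobolev
inequalities have long been used to prove the regularity of stochastic flows;
see e.g.\ Ikeda and Watanabe \cite[Chapter V]{IW}. Li remarks in
\cite[\S4]{Li94} that their direct use would require an exponent above $n$.
Here the inequality is used on the $p$-dimensional cube, so an exponent above
$p$ is enough. Playing the growth of $F_s(K)$ against one non-exploding
trajectory is the idea of Li's proof for curves.

\section{Main Results}

We begin with a deterministic estimate. Call $q$ {\it admissible} for the
integer $p\ge1$ if $p<q<\infty$, or if $q=p=1$.

\begin{lemma}\label{le:morrey}
Let $\sigma\colon Q\to M$ have Lipschitz constant $L$ and image $K$, and let
$q$ be admissible for $p$. There is a constant $C$, depending only on $p$, $q$
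and $L$, such that every $C^1$ map $f$ from a neighbourhood of $K$ to $M$
satisfies
$$\diam f(K)\le C\left(\int_Q|T_{\sigma(z)}f|^q\,dz\right)^{1/q}.$$
\end{lemma}

\begin{pf}
Put $u=f\circ\sigma$ and $g(z)=|T_{\sigma(z)}f|$. If $q=p=1$, then $u$ is a
Lipschitz curve of length at most $L\int_0^1 g$, and we are done.

Let $q>p$. For $a,y\in Q$, the image under $u$ of the segment from $a$ to $y$
is a Lipschitz curve. Estimating its length gives
$$\rho(u(a),u(y))\le L\sqrt p\int_0^1 g\big(a+r(y-a)\big)\,dr.$$
For $0<r\le1$ the map $y\mapsto a+r(y-a)$ sends $Q$ into itself and has
Jacobian $r^p$. So H\"older's inequality gives
$\int_Q g(a+r(y-a))\,dy\le r^{-p/q}\|g\|_{L^q(Q)}$, and therefore
$$\int_Q\rho(u(a),u(y))\,dy\le L\sqrt p\,\|g\|_{L^q(Q)}\int_0^1r^{-p/q}\,dr
=\frac{Lq\sqrt p}{q-p}\,\|g\|_{L^q(Q)}.$$
For $a,b\in Q$, integrate
$\rho(u(a),u(b))\le\rho(u(a),u(y))+\rho(u(b),u(y))$ over $y\in Q$. This proves
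the lemma with $C=2Lq\sqrt p/(q-p)$.
\end{pf}

\begin{theorem}[Li {\cite[\S5.2]{Li92}, \cite[Theorem 4.1]{Li94}}]
\label{th:main}
Let (\ref{eq:basic}) be complete at one point, and let $1\le p\le n$. Suppose
that for each $t>0$ and each compact set $K$ there is $\delta>0$ with
\begin{equation}\label{eq:moment}
\sup_{x\in K}E\left(\sup_{s\le t}|T_xF_s|^{p+\delta}\chi_{s<\xi(x)}\right)
<\infty.
\end{equation}
Then $\xi^K=\infty$ a.s.\ for every $K\in L_p$. In particular
(\ref{eq:basic}) is strongly $p$-complete.
\end{theorem}

\begin{pf}
Let $K=\sigma(Q)$ with $\sigma$ Lipschitz, and assume first that $K$ contains a
point $x_0$ with $\xi(x_0)=\infty$ a.s. Fix $t>0$, let $q=p+\delta$ be the
exponent in (\ref{eq:moment}), and set
$$G(x)=\sup_{s\le t}|T_xF_s|\chi_{s<\xi(x)},\qquad
R=C\left(\int_QG(\sigma(z))^q\,dz\right)^{1/q},$$
with $C$ from Lemma \ref{le:morrey}. The supremum may be taken over rational
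$s$, so $G$ is jointly measurable. By Tonelli's theorem
$ER^q\le C^q\sup_{x\in K}EG(x)^q<\infty$, so $R<\infty$ a.s. Suppose
$\xi^K\le t$. For every $s<\xi^K$ the map $F_s$ is $C^1$ near $K$ and
$|T_xF_s|\le G(x)$ on $K$, so the lemma gives
$$\diam F_s(K)\le R.$$
Hence all these sets lie within distance $R$ of the compact set
$\{F_s(x_0):s\le t\}$. As $M$ is complete, they lie in a single compact set. By
part 3 of Theorem \ref{th:partial} this has probability zero. Thus $\xi^K>t$
a.s.\ for each $t$, and $\xi^K=\infty$ a.s.

Now let $K\in L_p$ be arbitrary and pick $x_0\in K$. Apply what we have proved
to a geodesic segment joining $x_0$ to a point at which (\ref{eq:basic}) is
complete. This gives $\xi(x_0)=\infty$ a.s., so the first paragraph applies to
$K$.
\end{pf}

The supremum over time can be avoided by using the lemma at exit times. Let
$U_1,U_2,\dots$ be relatively compact open sets covering $M$, with
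$\bar U_j\subset U_{j+1}$. For $K$ compact, the stopping times of
\cite[\S5.2]{Li92} are
$$S_j^K=\inf\{s<\xi^K: F_s(K)\not\subset\bar U_j\}.$$
By part 3 of Theorem \ref{th:partial}, $S_j^K<\xi^K$ a.s.\ on
$\{\xi^K<\infty\}$. When $S^K_j$ is finite, $F_{S_j^K}(K)$ has a point outside
$U_j$. Otherwise, by continuity and compactness, $F_s(K)$ would stay in $U_j$
a little longer.

\begin{theorem}\label{th:stopped}
Let (\ref{eq:basic}) be complete at one point, let $q$ be admissible for $p$,
and let $\K\subset L_p$ be a family containing all geodesic segments. Suppose
that for each $K\in\K$ and $t>0$,
\begin{equation}\label{eq:stopped}
\liminf_{j\to\infty}\,\sup_{x\in K}
E\left(|T_xF_{S_j^K}|^q\chi_{S_j^K<t}\right)<\infty.
\end{equation}
Then $\xi^K=\infty$ a.s.\ for every $K\in\K$.
\end{theorem}

\begin{pf}
By the last paragraph of the previous proof, we may assume that $K$ contains a
point $x_0$ with $\xi(x_0)=\infty$ a.s. Fix $t$. Let $R_j$ be the diameter of
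$F_{S_j^K}(K)$ if $S_j^K<t$, and zero otherwise. Lemma \ref{le:morrey} and
Tonelli's theorem give
$$ER_j^q\le C^q\sup_{x\in K}E\left(|T_xF_{S_j^K}|^q\chi_{S_j^K<t}\right).$$
So $\liminf_jR_j<\infty$ a.s., by Fatou's lemma. But on $\{\xi^K<t\}$ we have
$S^K_j<t$ for all $j$, and $F_{S_j^K}(K)$ meets both $M\setminus U_j$ and the
compact set $\{F_s(x_0):s\le t\}$. Since $M$ is complete, each bounded set lies
in $U_j$ for large $j$, so $R_j\to\infty$ on this event. Hence
$P\{\xi^K<t\}=0$.
\end{pf}

\noindent{\bf Remarks:}
(1). Taking $q=p=1$, and for $\K$ the images of $C^1$ curves on compact
intervals, we obtain Li's criterion for strong $1$-completeness
\cite[\S5.2]{Li92}, \cite[Theorem 3.1]{Li94}. In that case the argument above
is essentially hers.

\medskip\noindent
(2). The sets $U_j$ may depend on $K$, and the admissible exponent $q$ may
depend on $K$ and $t$. With this understood, (\ref{eq:moment}) implies
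(\ref{eq:stopped}), so Theorem \ref{th:stopped} contains Theorem
\ref{th:main}.

\bigskip

It remains to pass from dimension $n-1$ to dimension $n$. The idea of
controlling a ball by its boundary is from \cite{Li92}, where it is credited to
Elworthy and carried out with the ambient isotopy theorem. We use instead that
a moving set can only reach a new point with its boundary. Below $\partial K$
is the topological boundary of $K$ in $M$.

\begin{proposition}\label{pr:boundary}
For every compact $K\subset M$ we have $\xi^K=\xi^{\partial K}$ a.s.
\end{proposition}

\begin{pf}
Clearly $\xi^K\le\xi^{\partial K}$. If the inequality is strict, then
$$N=K\cup\{F_r(x): r\le\xi^K,\ x\in\partial K\}$$
is compact. By part 3 of Theorem \ref{th:partial}, it is enough to show that
$F_s(K)\subset N$ for all $s<\xi^K$.

Let $y\in F_s(K)\setminus K$. The set $\{r\le s: y\in F_r(K)\}$ is closed,
since $K$ is compact. Its least element $r_0$ is positive, since $y\notin K$.
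Write $y=F_{r_0}(x)$ with $x\in K$. The derivative $T_xF_{r_0}$ is invertible,
and $F$ and $TF$ are continuous near $(r_0,x)$. By the implicit function
theorem, with $r$ as a continuous parameter, for all $r$ near $r_0$ there are
points $x_r$ with $F_r(x_r)=y$ and $x_r\to x$ as $r\to r_0$. If $x$ were
interior to $K$, we would have $x_r\in K$ for some $r<r_0$, contrary to the
choice of $r_0$. So $x\in\partial K$ and $y\in N$.
\end{pf}

\begin{corollary}[{\cite[\S5.2]{Li92}, \cite[Theorem 2.3]{Li94}}]
\label{co:strong}
If (\ref{eq:basic}) is strongly $(n-1)$-complete, it is strongly complete. In
particular, for $n\ge2$, the hypotheses of Theorem \ref{th:main} with $p=n-1$
imply strong completeness.
\end{corollary}

\begin{pf}
Cover $M$ by countably many sets $K$, each a closed $n$-simplex in some chart.
Each $\partial K$ is a union of $n+1$ smooth $(n-1)$-simplices, so
$\xi^K=\xi^{\partial K}=\infty$ a.s. Hence $\xi^M=\infty$ a.s.
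\end{pf}

\section{Applications}

Condition (\ref{eq:stopped}) can be checked from the coefficients without a
maximal inequality. For a non-zero tangent vector $v$ put
\begin{align*}
H_q(v,v)={}&2\langle\nabla A(v),v\rangle
+\sum_{i=1}^m\big\langle\nabla^2X^i(X^i,v)+\nabla X^i(\nabla X^i(v)),v\big\rangle\\
&+\sum_{i=1}^m|\nabla X^i(v)|^2
+(q-2)\sum_{i=1}^m\frac{\langle\nabla X^i(v),v\rangle^2}{|v|^2}.
\end{align*}
Let $v_s=T_xF_s(v_0)$ with $v_0\ne0$. Then $v_s\neq0$ for $s<\xi(x)$, and on
this interval It\^o's formula reads (see \cite[\S5]{Li94})
\begin{equation}\label{eq:ito}
d|v_s|^q=q|v_s|^{q-2}\sum_{i=1}^m\langle\nabla X^i(v_s),v_s\rangle\,dB_s^i
+\frac q2|v_s|^{q-2}H_q(v_s,v_s)\,ds.
\end{equation}

\begin{corollary}\label{co:H}
Let (\ref{eq:basic}) be complete at one point, and let $q$ be admissible for
$p$. If $H_q(v,v)\le c|v|^2$ for some $c\ge0$ and all $v\ne0$, then
(\ref{eq:basic}) is strongly $p$-complete. If moreover $p\ge n-1$, it is
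strongly complete.
\end{corollary}

\begin{pf}
Let $K\in L_p$, $x\in K$ and $\tau=t\wedge S_j^K$, so that $\tau<\xi(x)$ a.s.
By (\ref{eq:ito}), the process $e^{-cqs/2}|v_s|^q$ stopped at $\tau$ is a
non-negative local supermartingale. Hence $E|v_\tau|^q\le e^{cqt/2}|v_0|^q$.
Letting $v_0$ run through an orthonormal basis of $T_xM$, Minkowski's
inequality gives $E|T_xF_\tau|^q\le n^qe^{cqt/2}$ for all $j$ and $x\in K$.
Apply Theorem \ref{th:stopped} with $\K=L_p$. If $p\ge n-1$ then
$L_{n-1}\subset L_p$, and Corollary \ref{co:strong} applies.
\end{pf}

The case $q=p=1$ is \cite[Theorem 5.3]{Li94}. For larger $p$, the
corresponding results of \cite[\S5.3]{Li92} and \cite[\S5]{Li94} also assume a
bound on the $|\nabla X^i|$. On $\R^n$, Scheutzow and Schulze \cite{SS} have
results under similar one-sided conditions, proved through two point estimates
and continuity theorems.

\bigskip

\noindent{\bf Example} (\cite[\S5.3]{Li92}){\bf :}
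Let $M$ be isometrically immersed in $\R^m$ with bounded second fundamental
form $\alpha$. Take for $X^i$ the gradients of the coordinate functions, and
$A=0$. The solution is a Brownian motion on $M$, and the computation in
\cite[\S5.3]{Li92} gives
$$H_q(v,v)=-{\rm Ric}(v,v)+|\alpha(v,\cdot)|_{H,S}^2
+(q-2)\frac{|\alpha(v,v)|^2}{|v|^2},$$
where $|\cdot|_{H,S}$ is the Hilbert--Schmidt norm. The Ricci curvature is
bounded, by Gauss's equation. So $H_q(v,v)/|v|^2$ is bounded for every $q$.
Also there is no explosion, since Brownian motion on a complete manifold with
Ricci curvature bounded below does not explode \cite{Yau}. Corollary
\ref{co:H}, with $p=n$ and $q=n+1$, recovers Li's result that this gradient
Brownian system has a global flow.

\end{document}
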